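\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\idd}{i\partial\overline{\partial}}
\newcommand{\I}{\mathscr{I}}

\begin{document}
\title[The optimal range of Nakano-Nadel type vanishing]
{The optimal range of Nakano-Nadel type vanishing on weakly pseudoconvex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Nakano-Nadel type vanishing theorem for $m$-semi-positive vector bundles on weakly pseudoconvex manifolds which need not be K\"ahler. In the numerical condition on $m$, the dimension of the manifold is replaced by an invariant defined by compactly supported closed positive currents. This invariant is smaller than the dimension on every non-compact manifold. For bundles of unrestricted rank, the new condition is optimal on each weakly pseudoconvex manifold with a positive line bundle.
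\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In what follows, $X$ is a connected complex manifold of dimension $n$. It is \emph{weakly pseudoconvex} if it has a smooth plurisubharmonic (psh) function $\psi$ all of whose sublevel sets $X_c=\{\psi<c\}$ are relatively compact. A singular Hermitian metric $h=e^{-\varphi}$ on a line bundle is \emph{singular semi-positive} (resp. \emph{singular positive}) if its local weights $\varphi$ are psh (resp. strictly psh). Its multiplier ideal sheaf $\I(h)$ consists of the holomorphic germs $f$ with $|f|^2e^{-\varphi}$ locally integrable.

Nadel's vanishing theorem \cite{Nad90} can be twisted by vector bundles which are $m$-semi-positive in the sense of Demailly (cf. \cite{Dem82,deC98}). Extending a result of Huang for compact manifolds, Watanabe \cite[Theorem 1.1]{Wat22} proved the following. If $X$ is weakly pseudoconvex and K\"ahler, $F$ is $m$-semi-positive of rank $r$, and $(L,h)$ is singular positive, then $H^q(X,K_X\otimes F\otimes L\otimes\I(h))=0$ for every $q>0$ with
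\begin{equation}\label{old}
 m\geq\min\{n-q+1,r\}.
\end{equation}
For line bundles and for Nakano positivity, later work allows more general singular metrics and complex spaces \cite{IM24,Wat26a,Wat26b}. In \cite{Wat26b} the K\"ahler hypothesis is removed on the sets $X_c$, and on $X$ itself for $q=1$. We know of no improvement of \eqref{old} which uses the geometry of $X$.

In this paper, we remove the K\"ahler hypothesis in all degrees and find the number which should replace $n$ in \eqref{old}. Positivity of currents is meant in the strong sense. Let $\ell(X)$ be the largest $p$ for which $X$ carries a non-zero closed positive current $S$ of bidimension $(p,p)$ with compact support such that
\begin{equation}\label{null}
 S\wedge\idd\varphi=0\quad\text{for every smooth psh function $\varphi$ on $X$.}
\end{equation}
On a K\"ahler manifold, \eqref{null} is automatic by Stokes' theorem.

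\begin{theorem}\label{main}
Let $X$ be a weakly pseudoconvex manifold, not necessarily K\"ahler. Let $F$ be an $m$-semi-positive holomorphic vector bundle of rank $r$, and let $L$ be a holomorphic line bundle with a singular positive Hermitian metric $h$. Then
\[
 H^q(X,K_X\otimes F\otimes L\otimes\I(h))=0
\]
for every $q>0$ with $m\geq\min\{\ell(X)-q+1,r\}$.
\end{theorem}

The strict positivity may also be carried by $F$. This gives the corresponding improvement of \cite[Theorem 1.2\,(b)]{Wat22}.

\begin{theorem}\label{main2}
The conclusion of Theorem \ref{main} also holds if $F$ is $m$-positive and $h$ is singular semi-positive.
\end{theorem}

\begin{corollary}\label{cor}
In the situation of Theorem \ref{main} or \ref{main2}, the vanishing holds for $q>0$ and $m\geq\min\{k-q+1,r\}$ in each of the following cases.
\begin{itemize}
\item[$(a)$] $X$ is non-compact and $k=n-1$.
\item[$(b)$] $X$ is holomorphically convex and its compact analytic subsets have dimension at most $k$.
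\item[$(c)$] $X$ is K\"ahler and $H^{k+1}(X,\Omega_X^{k+1})=0$.
\end{itemize}
\end{corollary}

For example, on a non-compact $X$ with $n\geq2$, Griffiths semi-positivity of $F$ suffices in degree $n-1$. This fails on $\mathbb{P}^n$ for $F\otimes L=T_{\mathbb{P}^n}$. The next theorem shows that $\ell(X)$ is the correct number on each manifold with a positive line bundle.

\begin{theorem}\label{sharp}
Let $X$ be a weakly pseudoconvex manifold with a positive line bundle, and let $m,q\geq1$. The vanishing in Theorem \ref{main} holds for all $m$-semi-positive $F$ and all singular positive $(L,h)$ if and only if $m\geq\ell(X)-q+1$.
\end{theorem}

The rank of $F$ is unrestricted here. We do not determine the optimal range for a fixed rank, where theorems of Le Potier type \cite{LP75} also play a role.

The proof of Theorem \ref{main} has two ingredients. In \S3 we construct smooth Hermitian metrics whose torsion is small when measured by a fixed singular K\"ahler metric. They replace the missing K\"ahler metric on $X$. In \S4 we construct smooth weights which are almost psh and whose Levi forms have $n-\ell(X)$ arbitrarily large eigenvalues. With these weights, the curvature of $F$ matters in only $\ell(X)$ directions.

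The construction of the weights uses several known ideas. The duality argument goes back to Sullivan and Harvey--Lawson \cite{HL83}, and the obstructions are Sibony's Levi currents \cite{Sib18}. We test them against solutions of Monge-Amp\`ere equations, in the spirit of \cite{DP04,Chi16,Pop16}. The regularization follows Demailly \cite{Dem92} and B\l ocki--Ko\l odziej \cite{BK07}; G.~Chen \cite{Che21} used a related combination on compact manifolds.

\section{Smooth Hermitian metrics and curvature operators}

In this section, we recall $m$-positivity and give a pointwise criterion for the positivity of the curvature operator.

Let $(F,h_F)$ be a Hermitian holomorphic vector bundle of rank $r$. We regard $i\Theta_{F,h_F}$ as a Hermitian form on $T_X\otimes F$, and identify a real $(1,1)$-form $\beta$ with $\beta\otimes\mathrm{id}_F$. Let $m\geq1$. A Hermitian form $\Theta$ on $T_X\otimes F$ is \emph{$m$-positive} (resp. \emph{$m$-semi-positive}) if $\Theta(\xi,\xi)>0$ (resp. $\geq0$) for all non-zero tensors $\xi$ of rank at most $m$. The bundle $F$ has this property if $i\Theta_{F,h_F}$ does for some smooth $h_F$.

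Let $\omega$ be a Hermitian metric. In orthonormal frames at a point, write an $(n,q)$-form as $u=\sum u_{J,\lambda}\,dz_1\wedge\dots\wedge dz_n\wedge d\overline z_J\otimes e_\lambda$, with coefficients alternating in $J$. Then (cf. \cite[Chapter VII, \S7]{Dem})
\begin{equation}\label{curv}
 \langle[\Theta,\Lambda_\omega]u,u\rangle=\sum_{|K|=q-1}\Theta(u_K,u_K),\qquad
 u_K=\sum_{j,\lambda}u_{jK,\lambda}\frac{\partial}{\partial z_j}\otimes e_\lambda,
\end{equation}
and $\sum_K|u_K|^2=q|u|^2$.

\begin{lemma}\label{linear}
Let $b,C>0$ and $R=qC+2q^2C^2/b+b$. Let $\Theta$ be $m$-semi-positive with $|\Theta(\xi,\xi)|\leq C|\xi|^2$. Let $\beta\geq b\omega$ be a $(1,1)$-form with $\beta\geq R\omega$ on a subspace of codimension $\ell$. If $m\geq\min\{\ell-q+1,r\}$, then $[\Theta+\beta,\Lambda_\omega]\geq b/2$ on $(n,q)$-forms.
\end{lemma}

\begin{proof}
Diagonalize $\beta$ with increasing eigenvalues. Those of index greater than $\ell$ are at least $R$. Write $u=u'+u''$, where $u'$ consists of the terms with $J\subset\{1,\dots,\ell\}$. A non-zero tensor $u'_K$ has $K\subset\{1,\dots,\ell\}$ and involves only indices $j\in\{1,\dots,\ell\}\setminus K$. Its rank is therefore at most $\min\{\ell-q+1,r\}$, so $\langle[\Theta,\Lambda_\omega]u',u'\rangle\geq0$. The operator $[\Theta,\Lambda_\omega]$ has norm at most $qC$. Hence
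\[
 \langle[\Theta+\beta,\Lambda_\omega]u,u\rangle\geq b|u'|^2-2qC|u'||u''|+(R-qC)|u''|^2\geq\frac b2|u|^2.\qedhere
\]
\end{proof}

We use the $L^2$-existence theorem in its Hermitian form.

\begin{theorem}[{cf. \cite[Chapter VII, \S1 and Chapter VIII, Theorem 4.5]{Dem}}]\label{L2}
Let $E$ be a Hermitian holomorphic vector bundle on a complete Hermitian manifold $(\Omega,\omega)$ of dimension $n$. Put
\[
 T_\omega=[\Lambda_\omega,[\Lambda_\omega,\tfrac12\idd\omega]]-[\partial\omega,(\partial\omega)^*].
\]
Assume that $[i\Theta_E,\Lambda_\omega]+T_\omega\geq b>0$ on $(n,q)$-forms. Then every $\dbar$-closed $f\in L^2_{n,q}(\Omega,E)$ equals $\dbar u$ for some $u$ with $\|u\|^2\leq b^{-1}\|f\|^2$.
\end{theorem}

\section{Singular metrics and K\"ahler models}

In this section, we construct Hermitian metrics with small torsion.

\subsection{Approximation and modifications}

A \emph{K\"ahler current} is a closed $(1,1)$-current which dominates a Hermitian metric. By a \emph{modification} we mean a finite composition of blow-ups with smooth centers. We need the following known results.

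\begin{theorem}\label{known}
Let $(N,\gamma)$ be a Hermitian manifold, $N'\Subset N$ an open set, and $A\subset N$ a nowhere dense analytic set.
\begin{itemize}
\item[$(a)$] Let $\varphi$ be quasi-psh with $\idd\varphi\geq\theta$ for a continuous form $\theta$, and let $\delta>0$. On $N'$ there is a quasi-psh function $\varphi'$, smooth outside a nowhere dense analytic set, with $\I(\varphi')=\I(\varphi)$ and $\idd\varphi'\geq\theta-\delta\gamma$.
\item[$(b)$] If $\varphi$ and $w$ are quasi-psh, then $\I(\varphi+\varepsilon w)=\I(\varphi)$ on $N'$ for small $\varepsilon>0$.
\item[$(c)$] If $N$ has a K\"ahler current, then some modification of $N'$ is K\"ahler.
\item[$(d)$] There is a quasi-psh function $u=\log\sum_\alpha\chi_\alpha^2|g_\alpha|^2\leq-1$ on $N'$ with pole set $A$. Here the $\chi_\alpha$ are cut-off functions and each $g_\alpha$ is a tuple of local generators of the ideal of $A$.
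\item[$(e)$] Let $\sigma:\widetilde N\to N$ be a modification which is an isomorphism outside $A$, and let $\widetilde\gamma$ be a Hermitian metric on $\widetilde N$. There is a quasi-psh function $v\leq0$ on $N'$, smooth outside $A$, such that the pull-back of $\idd v|_{N'\setminus A}$ extends to a smooth closed form $\alpha$ on $\sigma^{-1}(N')$ with $C\sigma^*\gamma+\alpha\geq\widetilde\gamma$ for some $C$.
\end{itemize}
\end{theorem}

Part $(a)$ is \cite[Theorem 2.3]{DPS01}. Part $(b)$ follows from strong openness \cite{GZ15}, Skoda's integrability theorem and H\"older's inequality. For $(c)$ and $(d)$, see \cite[Theorem 3.4 and Lemma 2.1]{DP04}. These results are usually stated on compact manifolds. Their proofs apply to a finite cover of $\overline{N'}$ and give the versions above. In $(e)$, $v\circ\sigma$ is a multiple of $\log|s_E|^2$, where $E$ is an effective exceptional divisor with $-E$ relatively ample.

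From now until the end of \S5, $X$ is weakly pseudoconvex and has a K\"ahler current. We fix a Hermitian metric $\gamma$ on $X$. When $c<c'$, to \emph{decrease $c'$} means to replace it by a number in $(c,c')$.

\begin{lemma}\label{model}
Let $c<c'$ and let $Z\subset X_{c'}$ be analytic of pure dimension $d$. After decreasing $c'$, there are an analytic set $Z'\subset Z$ of dimension less than $d$ and a modification $\sigma:\widetilde X\to X_{c'}$, which is an isomorphism outside $Z'$, such that the strict transform of $Z$ is a K\"ahler manifold.
\end{lemma}

\begin{proof}
We may assume $d\geq1$, and we decrease $c'$ at each step. Let $\sigma_1:X^1\to X_{c'}$ be an embedded resolution of $Z$ with centers over its singular set (cf. \cite{BM97}). Let $Z^1$ be the strict transform. The pull-back of the given K\"ahler current, plus a small multiple of the form $\alpha$ in Theorem \ref{known}\,$(e)$, is a K\"ahler current on $X^1$. So there is a modification $\mu:X^2\to X^1$ with a K\"ahler form $\omega$.

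For a component $Z_0$ of $Z^1$, choose an irreducible component $V$ of $\mu^{-1}(Z_0)$ which maps onto $Z_0$, and write $\dim V=d+k$. The current $(\mu|_V)_*\omega^k$ on $Z_0$ is a positive constant. Since $\omega$ dominates the pull-back of a Hermitian metric, $(\mu|_V)_*\omega^{k+1}$ is a K\"ahler current on $Z_0$. By Theorem \ref{known}\,$(c)$, some modification of $Z^1$ is K\"ahler. Blow up the ambient manifold along the same centers.
\end{proof}

\subsection{Hermitian metrics with small torsion}

\begin{proposition}\label{torsion}
Let $c<c'$ and let $B\subset X_{c'}$ be a nowhere dense analytic set. After decreasing $c'$, there are a nowhere dense analytic set $A\supset B$ and a K\"ahler metric $\omega$ on $X_{c'}\setminus A$ with the following properties.
\begin{itemize}
\item[$(a)$] $\gamma\leq\omega\leq C\gamma+\idd w$ for a constant $C$ and a quasi-psh function $w$ on $X_{c'}$ which is smooth outside $A$.
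\item[$(b)$] There is a smooth function $\geq0$ on $X_{c'}\setminus A$ which tends to $+\infty$ along $A$ and has bounded gradient for $\omega$.
\item[$(c)$] For every $\tau>0$ there is a smooth Hermitian metric $\gamma_\tau$ on the whole of $X_{c'}$ such that, on $X_c\setminus A$,
\[
 \gamma\leq\gamma_\tau\leq\omega,\qquad|\partial\gamma_\tau|_\omega+|\partial\dbar\gamma_\tau|_\omega\leq\tau.
\]
\end{itemize}
\end{proposition}

\begin{proof}
We first construct analytic sets
\[
 X_{c'}=A_n\supset A_{n-1}\supset\dots\supset A_0\supset A_{-1}=\emptyset,\qquad\dim A_d\leq d,\quad B\subset A_{n-1},
\]
such that $A_d\setminus A_{d-1}$ is smooth of dimension $d$ or empty. We also construct Hermitian metrics $\gamma_d$ on $X_{c'}\setminus A_{d-1}$ whose pull-backs to $A_d\setminus A_{d-1}$ are closed.

Given $A_d$, apply Lemma \ref{model} to the union $Z$ of its $d$-dimensional components. Let $A_{d-1}$ be the union of $Z'$, the other components of $A_d$, and also $B$ if $d=n$. Extend a K\"ahler form on the strict transform of $Z$ to a Hermitian metric on $\widetilde X$, and let $\gamma_d$ be a large multiple of it. If $Z$ is empty, take $\gamma_d=\gamma$. After decreasing $c'$, Theorem \ref{known}\,$(e)$ gives
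\[
 \gamma\leq\gamma_d\leq C\gamma+\idd v_d,
\]
where $v_d$ is quasi-psh and smooth outside $A_{d-1}$. Note that $\gamma_n$ is K\"ahler.

For $d<n$, let $u_d$ be the function of Theorem \ref{known}\,$(d)$ for $A_d$, and put $w_d=-\log(-u_d)$. Since $\idd u_d\geq-C\gamma$ and $u_d\leq-1$, the function $w_d$ is quasi-psh and
\begin{equation}\label{poincare}
 C\gamma+\idd w_d\geq\frac{C\gamma+\idd u_d}{u_d^2}+i\partial w_d\wedge\dbar w_d\geq\frac{\idd e^{u_d}}{u_d^2e^{u_d}}.
\end{equation}
Put $A=A_{n-1}$ and $\omega=C_1\gamma_n+\idd(\sum v_d+\sum w_d)$. For large $C_1$ and all $d$ we have
\begin{equation}\label{dominate}
 \gamma_d\leq\omega,\qquad i\partial w_d\wedge\dbar w_d\leq\omega,\qquad-\omega\leq\idd w_d\leq\omega.
\end{equation}
Thus $(a)$ holds with $w=C_1v_n+\sum v_d+\sum w_d$, and $(b)$ holds for $-w_{n-1}$.

Near a point of $A_d\setminus A_{d-1}$, where $d<n$, choose coordinates with $A_d=\{z'=0\}$. There $e^{u_d}$ is smooth and comparable to $|z'|^2$, and $\idd e^{u_d}\geq C^{-1}\idd|z'|^2-C|z'|^2\gamma$. By \eqref{poincare} and \eqref{dominate}, $|dz'_j|_\omega=O(|z'|\,|\log|z'||)$. The forms $d\gamma_d$ and $\partial\dbar\gamma_d$ are smooth near this point and have zero pull-back to $A_d$. So each of their terms contains some $dz'_j$ or $d\overline z'_j$, or has a coefficient which vanishes on $A_d$. It follows that
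\begin{equation}\label{decay}
 |d\gamma_d|_\omega+|\partial\dbar\gamma_d|_\omega\longrightarrow0
\end{equation}
as we approach $A_d$, uniformly within compact subsets of $X_{c'}\setminus A_{d-1}$.

Take a smooth function $\vartheta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $1\leq t_0\leq\dots\leq t_{n-1}$, put $\chi_d=\vartheta(-w_d/t_d)$ for $d<n$ and $\chi_n=1$. Define
\[
 \zeta_d=\chi_d\prod_{j<d}(1-\chi_j),\qquad\gamma_\tau=\sum_{d=0}^n\zeta_d\gamma_d.
\]
The $\zeta_d$ form a smooth partition of unity, and $\zeta_d$ vanishes near $A_{d-1}$. Hence $\gamma_\tau$ is smooth and $\gamma\leq\gamma_\tau\leq\omega$. By \eqref{dominate}, $|d\zeta_d|_\omega+|\partial\dbar\zeta_d|_\omega\leq C/t_0$.

Once $t_0,\dots,t_{d-1}$ are fixed, $\operatorname{supp}\zeta_d\cap\overline{X_c}$ lies in a fixed compact subset of $X_{c'}\setminus A_{d-1}$ and shrinks to $A_d$ as $t_d\to\infty$. Choose $t_0,t_1,\dots,t_{n-1}$ successively large. Then \eqref{decay}, the identity $d\gamma_n=0$ and the Leibniz rule give $(c)$.
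\end{proof}

\section{Levi currents and weights}

In this section, we construct weights with $n-\ell(X)$ large Levi eigenvalues.

A positive current $T$ of bidimension $(1,1)$ can be written as $\langle T,\alpha\rangle=\int\vec T_x(\alpha)\,d\mu(x)$. Here $\mu$ is its trace measure and $\vec T_x(\alpha)=\sum_k\alpha(\xi_k,\xi_k)$ for some tangent vectors $\xi_k$ at $x$. Their span $V_T(x)$ is defined $\mu$-almost everywhere, and its dimension is the \emph{rank} of $T$ at $x$. We call $T$ a \emph{Levi current} if it has compact support and $\idd T=0$ (cf. \cite[\S4]{Sib18}).

\begin{proposition}\label{rank}
Every Levi current on $X$ has rank at most $\ell(X)$ almost everywhere.
\end{proposition}

We will use the following observation. Let $\pi:Y\to X$ be holomorphic with $Y$ K\"ahler, and let $S$ be a compactly supported closed positive current of bidimension $(p,p)$ on $Y$. By Stokes' theorem on $Y$, the current $\pi_*S$ satisfies \eqref{null}. Therefore
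\begin{equation}\label{push}
 \langle S,\pi^*\gamma^p\rangle=0\qquad\text{if }p>\ell(X).
\end{equation}

\subsection{Three lemmas}

Cut-off results like the next one are well known (cf. \cite{DS07}).

\begin{lemma}\label{cut}
Let $T$ be a Levi current on a Hermitian manifold $(N,\gamma)$, and let $A\subset N$ be a nowhere dense analytic set.
\begin{itemize}
\item[$(a)$] Let $\sigma:\widetilde N\to N$ be a modification which is an isomorphism outside $A$. Then the lift of $T|_{N\setminus A}$, extended by zero, is a Levi current on $\widetilde N$.
\item[$(b)$] The currents $\mathbf 1_{N\setminus A}T$ and $\mathbf 1_AT$ are Levi currents. If $A$ is smooth, then $\mathbf 1_AT$ is the direct image of a Levi current on $A$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Fix a Hermitian metric $\widetilde\gamma$ on $\widetilde N$. Add the functions of Theorem \ref{known}\,$(d)$ and $(e)$. Near $\operatorname{supp}T$ this gives $v\leq0$, smooth outside $A$ and tending to $-\infty$ along $A$, with $C\gamma+\idd v\geq\widetilde\gamma$ outside $A$. Let $g_j$ be a regularized maximum of $v$ and $-j$. The form $C\gamma+\idd g_j$ is semi-positive, dominates $\widetilde\gamma$ on $\{v>1-j\}$, and pairs with $T$ to $C\langle T,\gamma\rangle$. So the lift has finite mass.

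Let $\vartheta$ be smooth, convex and increasing, with $\vartheta=0$ on $(-\infty,-2]$ and $\vartheta(0)=1$. The functions $v_j=\vartheta(v/j)$ vanish near $A$, increase to $\mathbf 1_{N\setminus A}$, and satisfy $\idd v_j\geq-C\gamma/j$. Since $\langle T,\idd v_j\rangle=0$, the measure $T\wedge\idd v_j$ has total variation $O(1/j)$. Then $\langle T,\idd v_j^2\rangle=0$ gives $\langle T,i\partial v_j\wedge\dbar v_j\rangle=O(1/j)$.

For $f\in C^\infty(\widetilde N)$, expand $\langle T,\idd(fv_j)\rangle=0$. By these bounds and the Cauchy-Schwarz inequality, the terms containing derivatives of $v_j$ tend to zero. Hence $\int_{N\setminus A}T\wedge\idd f=0$.

$(b)$ The first claim is $(a)$ with $\sigma=\mathrm{id}$. Let $g$ be a local holomorphic function vanishing on $A$, and $\chi$ a test function. Pairing $\mathbf 1_AT$ with $\idd(\chi|g|^2)$ gives $\mathbf 1_AT\wedge i\,dg\wedge d\overline g=0$. Thus $V_T$ is tangent to $A$ almost everywhere on $A$, which proves the second claim.
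\end{proof}

Fix a smooth radial mollifier $\kappa\geq0$ on $\mathbb C^d$ supported in $\{1/2\leq|z|\leq1\}$, and put $\kappa_j(z)=j^{2d}\kappa(jz)$. The next lemma is a version for sequences of an argument in \cite{BK07}.

\begin{lemma}\label{conv}
Let psh functions $u_j$ on an open subset of $\mathbb C^d$ converge in $L^1_{loc}$ to a psh function $u$. Let $u'_j$ and $u''_j$ be the convolutions of $u_j$ with $\kappa_j$ in two holomorphic coordinate systems. Then $u'_j-u''_j$ is uniformly bounded on each compact set for large $j$. It tends to zero at every point where the Lelong number of $u$ is zero.
\end{lemma}

\begin{proof}
Fix $x$. In either system, the convolution at $x$ lies between the mean of $u_j$ on the sphere of radius $1/(2j)$ and its supremum on the ball of radius $1/j$. Harnack's inequality, applied to the Poisson integral of $u_j$, gives for balls $B(s)$ centered at $x$
\[
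 \sup_{B(s)}u_j-\operatorname{mean}_{\partial B(s)}u_j\leq C\Bigl(\sup_{B(s)}u_j-\sup_{B(s/2)}u_j\Bigr).
\]
Let $\hat u_j(s)$ and $\hat u(s)$ be the suprema on $B(s)$ in the first system. A small ball of radius $s$ in the second system lies between $B(2^{-k}s)$ and $B(2^ks)$, with $k$ locally uniform in $x$. Since $\hat u_j$ is convex in $\log s$, we get for fixed $s\geq2^k/j$
\[
 |u'_j(x)-u''_j(x)|\leq C\bigl(\hat u_j(2^k/j)-\hat u_j(2^{-k-2}/j)\bigr)\leq C'\bigl(\hat u_j(2s)-\hat u_j(s)\bigr).
\]
The right-hand side is locally uniformly bounded by $L^1_{loc}$-convergence. By Hartogs' lemma, its upper limit is at most $C'(\hat u(3s)-\hat u(s))$. As $s\to0$, this tends to a multiple of the Lelong number of $u$ at $x$.
\end{proof}

In a coordinate chart, $s_p(\alpha)$ denotes the sum of the $p$ smallest eigenvalues of a real $(1,1)$-form $\alpha$. It is concave in $\alpha$. We write $\omega_\varphi=\omega+\idd\varphi$.

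\begin{lemma}\label{MA}
Let $(Y,\omega)$ be a K\"ahler manifold of dimension $d\geq2$ and $\pi:Y\to X_{c'}$ a proper holomorphic map. Let $c<c'$ be a regular value of $\psi\circ\pi$, and $D$ a component of $\{\psi\circ\pi<c\}$ with $\partial D\neq\emptyset$. Let $K$ be a compact subset of a coordinate ball $U\Subset D$ on which $\pi$ is an immersion. Assume $\ell(X)<p\leq d$.

Then for every $R>0$ there is a constant $C_R$ with the following property. For every smooth probability measure $\nu$ supported in $K$, there is $\varphi\in C^\infty(\overline D)$ with
\[
 \varphi\leq0,\qquad\omega_\varphi>0,\qquad\|\varphi\|_{L^1(D)}\leq C_R,\qquad\int s_p(\omega_\varphi)\,d\nu\geq R/2.
\]
\end{lemma}

\begin{proof}
Put $\rho=e^{\psi\circ\pi}-e^c$ and normalize $d^c$ so that $dd^c=\idd$. For $M\geq\int_D\omega^d$, let $\mathcal A_M$ be the set of $\varphi\in C^\infty(\overline D)$ such that
\[
 \varphi\leq0,\qquad\varphi|_{\partial D}=0,\qquad\omega_\varphi>0,\qquad\int_D\omega_\varphi^d\leq2M.
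\]

\emph{Step 1: mass bounds.} Let $\varphi\in\mathcal A_M$ and $I_k=\int_D\omega_\varphi^k\wedge\omega^{d-k}$. Write $\varphi=a\rho$ near $\partial D$, with $a\geq0$ smooth. For $k<d$, the pull-back to $\partial D$ of $d^c\rho\wedge\omega_\varphi^k\wedge\omega^{d-k-1}$ is the positive measure
\[
 \Sigma_k=d^c\rho\wedge(\omega+a\,dd^c\rho)^k\wedge\omega^{d-k-1}.
\]
By Stokes' theorem, $I_{k+1}-I_k=\int_{\partial D}a\Sigma_k\geq0$. Hence $I_k\leq2M$ and $\int a\Sigma_k\leq2M$. Splitting $\partial D$ into $\{a\leq t\}$ and $\{a>t\}$, we get for every $t>0$
\begin{equation}\label{mass}
 \int_Ddd^c\rho\wedge\omega_\varphi^k\wedge\omega^{d-k-1}=\int_{\partial D}\Sigma_k\leq C(1+t)^k+\frac{2M}t,
\end{equation}
with $C$ independent of $\varphi$, $M$ and $t$. Let $g\geq0$ solve $dd^cg\wedge\omega^{d-1}=-\omega^d$ with zero boundary values. Then
\begin{equation}\label{L1}
 \int_D(-\varphi)\,\omega^d=\int_Dg\,dd^c\varphi\wedge\omega^{d-1}\leq I_1\max g\leq2M\max g.
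\end{equation}

\emph{Step 2.} We claim that
\begin{equation}\label{small}
 \lim_{M\to\infty}\ \sup_{\varphi\in\mathcal A_M}\frac1M\int_K\omega_\varphi^{d-p}\wedge\pi^*\gamma^p=0.
\end{equation}
Suppose not. The forms $\omega_\varphi^{d-p}/M$ have mass at most $2$. So a sequence of them, with $M\to\infty$, converges on $D$ to a closed positive current $S$ with $\int_KS\wedge\pi^*\gamma^p>0$. By \eqref{mass}, $S\wedge dd^c\rho\wedge\omega^{p-1}=0$. Since $\psi$ is psh, $dd^c\rho$ dominates a positive multiple of $i\partial\rho\wedge\dbar\rho$. The Cauchy-Schwarz inequality then gives $S\wedge d\rho=0$.

Take a smooth function $\chi\geq0$ which equals $1$ on $\rho(K)$ and vanishes near $0$. The current $\chi(\rho)S$ is closed and positive, and has compact support in $D$. This contradicts \eqref{push}.

\emph{Step 3: the equation.} Regard $\nu$ as a smooth $(d,d)$-form. For $\delta>0$ consider
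\[
 \omega_\varphi^d=e^{\delta\varphi}(\omega^d+M\nu),\qquad\omega_\varphi>0,\qquad\varphi|_{\partial D}=0.
\]
We use the theorem of Guan and Li \cite[Theorem 1.1]{GL10}. On a compact Hermitian manifold of dimension $d\geq2$ with smooth boundary, the Dirichlet problem for $\omega_\varphi^d=G(z,\varphi)\omega^d$, with $G>0$ smooth, has a solution which is smooth up to the boundary and satisfies $\omega_\varphi>0$, provided it has a subsolution with these properties and the same boundary values. Since $\nu$ has compact support, a large multiple of $\rho$ is such a subsolution.

The solution is $\leq0$ by the maximum principle, so it belongs to $\mathcal A_M$. Integration by parts gives
\[
 \int_Dd\varphi\wedge d^c\varphi\wedge\omega^{d-1}\leq\int_D(-\varphi)(\omega_\varphi^d-\omega^d)\leq M\int(-\varphi)\,d\nu.
\]
By Poincar\'e's inequality, $\|\varphi\|_{L^2}$ is bounded independently of $\delta$ when $M$ and $\nu$ are fixed. We can therefore choose $\delta$ so small that $\int e^{\delta\varphi}d\nu\geq3/4$.

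Let $\lambda_1\leq\dots\leq\lambda_d$ be the eigenvalues of $\omega_\varphi$ in the chart $U$. From $\lambda_1\cdots\lambda_d\leq\lambda_p^p\lambda_{p+1}\cdots\lambda_d$ we get $\omega_\varphi^d\leq Cs_p(\omega_\varphi)^p\,\omega_\varphi^{d-p}\wedge\pi^*\gamma^p$ on $K$. Hence
\[
 \int_{\{s_p(\omega_\varphi)\leq R\}}e^{\delta\varphi}d\nu\leq\frac{CR^p}M\int_K\omega_\varphi^{d-p}\wedge\pi^*\gamma^p.
\]
By \eqref{small}, we can fix $M$, independently of $\nu$ and $\delta$, so that the right-hand side is at most $1/4$. Since $e^{\delta\varphi}\leq1$, we obtain $\nu(\{s_p(\omega_\varphi)>R\})\geq1/2$. Together with \eqref{L1}, this proves the lemma.
\end{proof}

\subsection{Construction of the weights}

\begin{proof}[Proof of Proposition \ref{rank}]
Put $p=\ell(X)+1$. Let $\mu_p$ be the restriction of the trace measure of $T$ to the set where the rank is at least $p$, and suppose $\mu_p\neq0$. Let $c_0$ be the maximum of $\psi$ on $\operatorname{supp}T$.

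\emph{Step 1: reduction to a K\"ahler manifold.} Among all $c'>c_0$ and all analytic sets $Z\subset X_{c'}$ with $\mu_p(Z)>0$, choose one for which $d=\dim Z$ is minimal. We may assume that $Z$ has pure dimension. Apply Lemma \ref{model}, and let $\pi:Y\to X_{c'}$ be the map from the strict transform, with a K\"ahler form $\omega$ on $Y$. By minimality, $\mu_p(Z')=0$. By Lemma \ref{cut}, $\mathbf 1_{Z\setminus Z'}T$ lifts to a Levi current on $Y$. Its rank is at least $p$ on a set of positive measure, so $d\geq p$.

Choose a regular value $c\in(c_0,c')$ of $\psi\circ\pi$, and a component $D$ of $\{\psi\circ\pi<c\}$ in which this set has positive measure. From now on, $T$ denotes the resulting Levi current on $D$, and $\mu=T\wedge\omega$. The image of a proper analytic subset of $D$ is analytic in $X_c$ of dimension less than $d$. So, by minimality,
\begin{equation}\label{nocharge}
 \mu(E\cap\{\operatorname{rank}T\geq p\})=0\quad\text{for every analytic set }E\subsetneq D.
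\end{equation}
If $D$ were compact, the current $\mathbf 1_D\,\omega^{d-p}$ would contradict \eqref{push}. Thus $\partial D\neq\emptyset$. Also $d\geq2$, because a compactly supported harmonic distribution on an open Riemann surface is zero.

Choose a coordinate ball $U\Subset D\setminus\pi^{-1}(Z')$, a constant $a>0$ and a compact set $Q\subset U\cap\operatorname{supp}T$ with $\mu(Q)>0$, such that $\vec T_x$ has $p$ eigenvalues $\geq a$ for $x\in Q$. Then
\begin{equation}\label{lower}
 \vec T_x(\alpha)\geq a\,s_p(\alpha)\qquad(x\in Q,\ \alpha\geq0).
\end{equation}
Cover $\operatorname{supp}T$ by finitely many coordinate balls $U_\alpha\Subset D$ with $U_0=U$. Take $\chi_\alpha\in C_c^\infty(U_\alpha)$ with $\sum\chi_\alpha^2=1$ near $\operatorname{supp}T$ and $\chi_0=1$ near $Q$.

\emph{Step 2: test functions.} Fix $R>0$. For large $j$, the probability measures $\nu_j=(\mathbf 1_Q\mu)*\kappa_j/\mu(Q)$ are supported in a fixed compact subset of $U$. Let $\varphi_j$ be given by Lemma \ref{MA} for $\nu_j$. After passing to a subsequence, $\varphi_j$ converges in $L^1_{loc}(D)$ to an $\omega$-psh function. Let $E$ be the set where this limit has positive Lelong number. By Siu's theorem, $E$ is an increasing union of countably many proper analytic subsets. Hence $T'=\mathbf 1_{D\setminus E}T$ is a Levi current by Lemma \ref{cut}, and $\mu(Q\cap E)=0$ by \eqref{nocharge}.

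Let $\varphi_j^\alpha$ be the convolution of $\varphi_j$ with $\kappa_j$ in the chart $U_\alpha$. Near $\operatorname{supp}T$, put
\[
 \Phi_j=\log\sum_\alpha\chi_\alpha^2e^{\varphi_j^\alpha},\qquad o_j(x)=\max|\varphi_j^\alpha(x)-\varphi_j^\beta(x)|,
\]
where the maximum is over all $\alpha,\beta$ with $x\in\operatorname{supp}\chi_\alpha\cap\operatorname{supp}\chi_\beta$. Apply Lemma \ref{conv} after adding local potentials of $\omega$. It shows that the $o_j$ are uniformly bounded and tend to zero outside $E$.

By the convexity of $(t_\alpha)\mapsto\log\sum e^{t_\alpha}$,
\[
 \idd\Phi_j\geq\sum_{\chi_\alpha\neq0}e^{\varphi_j^\alpha-\Phi_j}\bigl(\chi_\alpha^2\,\idd\varphi_j^\alpha+2\chi_\alpha\idd\chi_\alpha-2i\partial\chi_\alpha\wedge\dbar\chi_\alpha\bigr).
\]
A term $\chi_\alpha^2e^{\varphi_j^\alpha}$ which vanishes at a point has zero gradient and semi-positive Levi form there, so it may be omitted. We have $\varphi_j^\alpha-\Phi_j\leq o_j$ on $\operatorname{supp}\chi_\alpha$, and $\idd\varphi_j^\alpha\geq\omega_{\varphi_j}*\kappa_j-2\omega$ for large $j$. Also $\Phi_j=\varphi_j^0$ near $Q$. Therefore, on $\operatorname{supp}T$,
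\[
 \idd\Phi_j\geq\mathbf 1_Q\,(\omega_{\varphi_j}*\kappa_j)-C_0e^{o_j}\omega,
\]
where $C_0$ depends only on $\omega$ and the $\chi_\alpha$.

\emph{Step 3.} By \eqref{lower} and the concavity of $s_p$,
\[
 \int_Q\vec T(\omega_{\varphi_j}*\kappa_j)\,d\mu\geq a\,\mu(Q)\int s_p(\omega_{\varphi_j})\,d\nu_j\geq\frac{a\mu(Q)R}2.
\]
Since $\langle T',\idd\Phi_j\rangle=0$, dominated convergence gives
\[
 \frac{a\mu(Q)R}2\leq C_0\lim_{j\to\infty}\int_{D\setminus E}e^{o_j}d\mu\leq C_0\,\mu(D).
\]
The data $a$, $Q$ and $C_0$ do not depend on $R$. This is a contradiction for large $R$.
\end{proof}

\begin{proposition}\label{weight}
Let $K\subset X$ be compact and $\delta,R>0$. There is $\varphi\in C^\infty(X)$ such that, at every point of $K$, the form $\delta\gamma+\idd\varphi$ is positive and dominates $R\gamma$ on a subspace of codimension $\ell(X)$.
\end{proposition}

\begin{proof}
We may assume $p=\ell(X)+1\leq n$. Let $G_k$ be the Grassmann bundle of $k$-planes in $T_X|_K$, and let $G$ be the disjoint union of $G_1$ and $G_p$. Define $g=\delta$ on the first part and $g=p(\delta-R)$ on the second. It suffices to find $\varphi$ with $g(V)+\operatorname{tr}_V\idd\varphi>0$ for all $V\in G$, where the trace is taken for $\gamma$. Indeed, the $p$-th smallest eigenvalue of $\delta\gamma+\idd\varphi$ then exceeds $R$.

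If no such $\varphi$ exists, the Hahn-Banach theorem gives a probability measure $\nu$ on $G$ with $\int g\,d\nu\leq0$ and $\int\operatorname{tr}_V\idd\varphi\,d\nu=0$ for all $\varphi$. The first condition shows that $\nu$ charges the second part $G_p$. The second says that $\langle T,\alpha\rangle=\int\operatorname{tr}_V\alpha\,d\nu$ defines a Levi current. Pair $T$ with a bounded measurable semi-positive form whose kernel is $V_T$. The result is zero, so $V\subset V_T$ for $\nu$-almost all $V$. Thus $T$ has rank at least $p$ on a set of positive measure, contrary to Proposition \ref{rank}.
\end{proof}

\section{$L^2$-estimates and an $L^2$-type Dolbeault isomorphism}

In this section, we solve the $\dbar$-equation on sublevel sets. Recall that $X$ has a K\"ahler current. Let $h_F$ be a smooth metric on $F$, and let $h$ be a metric on $L$ with quasi-psh weights. We assume that $q>0$ and that, for some continuous real $(1,1)$-form $\theta$,
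\begin{equation}\label{hyp}
 i\Theta_{L,h}\geq\theta,\quad i\Theta_{F,h_F}+\theta\ \text{ is $m$-positive},\quad m\geq\min\{\ell(X)-q+1,r\}.
\end{equation}
Put $\mathscr G=K_X\otimes F\otimes L\otimes\I(h)$, and fix $c\in\mathbb R$.

Choose $\delta>0$ such that $\Theta=i\Theta_{F,h_F}+\theta-3\delta\gamma$ is $m$-semi-positive on $X_c$. By Theorem \ref{known}\,$(a)$, on $X_{c+1}$ there is a metric $h'$ with $\I(h')=\I(h)$ and $i\Theta_{L,h'}\geq\theta-\delta\gamma$, which is smooth outside a nowhere dense analytic set $B$. Take $A$, $\omega$ and $w$ from Proposition \ref{torsion}. By Theorem \ref{known}\,$(b)$, for small $\varepsilon>0$ the metric $h_0=h'e^{-\varepsilon w}$ satisfies
\begin{equation}\label{h0}
 \I(h_0)=\I(h)\ \text{ on }X_c,\qquad i\Theta_{L,h_0}\geq\theta-2\delta\gamma+\varepsilon\omega\ \text{ on }X_c\setminus A.
\end{equation}
We write $H=h_F\otimes h_0$.

\begin{theorem}\label{estimate}
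Let $a\leq c$. There are a smooth function $\varphi_a$ on $X_a$ and a Hermitian metric $\omega_a$ on $X_a\setminus A$, comparable to $\omega$ over compact subsets of $X_a$, with the following property. For every smooth psh function $\lambda$ on $X_a$ and every $\dbar$-closed $(n,q)$-form $f$ on $X_a\setminus A$ with values in $F\otimes L$, there is a solution of $\dbar u=f$ with
\[
 \int_{X_a\setminus A}|u|^2_{H,\omega_a}e^{-\varphi_a-\lambda}dV_{\omega_a}\leq\frac8\varepsilon\int_{X_a\setminus A}|f|^2_{H,\omega_a}e^{-\varphi_a-\lambda}dV_{\omega_a},
\]
whenever the last integral is finite.
\end{theorem}

\begin{proof}
By Proposition \ref{torsion}\,$(b)$, $\widehat\omega=\omega-\idd\log(a-\psi)$ is a complete K\"ahler metric on $X_a\setminus A$. Let $C$ bound the norm of $\Theta$ for $\gamma$ on $X_c$. Take $R$ from Lemma \ref{linear} with $b=\varepsilon/2$, and put $\eta=\min\{1,\varepsilon/R\}$. Define
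\[
 \omega_a=\gamma_\tau+\eta\,\widehat\omega.
\]
This metric is complete, $\gamma\leq\omega_a\leq2\widehat\omega$ and $\omega_a\geq\eta\omega$. Since $d\omega_a=d\gamma_\tau$, we have $|T_{\omega_a}|\leq C_n(\eta^{-2}\tau+\eta^{-3}\tau^2)$ with $C_n$ depending only on $n$. Fix $\tau$ so that this is at most $\varepsilon/8$.

The metric $\gamma_\tau$ is now fixed, and it is smooth across $A$. So it is bounded by a multiple of $\gamma$ on $\overline{X_c}$. By Proposition \ref{weight}, there is a smooth $\varphi$ such that, at each point of $X_c$, the form $\delta\gamma+\idd\varphi$ is positive and dominates $R\gamma_\tau$ on a subspace of codimension $\ell(X)$. Put
\[
 \varphi_a=\varphi-\varepsilon\log(a-\psi),\qquad\beta=\varepsilon\widehat\omega+\delta\gamma+\idd\varphi.
\]
Then $\beta\geq b\,\omega_a$ everywhere, and $\beta\geq\varepsilon\widehat\omega+R\gamma_\tau\geq R\omega_a$ on that subspace. By \eqref{h0}, the curvature of $He^{-\varphi_a-\lambda}$ is the sum of $\Theta+\beta$ and a semi-positive $(1,1)$-form. By Lemma \ref{linear}, its curvature operator on $(n,q)$-forms is at least $\varepsilon/4$. Theorem \ref{L2} now applies with the constant $\varepsilon/8$.
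\end{proof}

For an open set $U\subset X_c$, let $\mathscr L^k(U)$ be the space of $F\otimes L$-valued $(n,k)$-forms $u$ on $U\setminus A$ such that $u$ and $\dbar u$ are square integrable for $(H,\omega)$ over every compact subset of $U$. It is a Fr\'echet space. Fix a countable base $\mathcal U$ of Stein open subsets of $X$, and let $\mathcal U_a$ consist of its members contained in $X_a$. We give $H^k(X_a,\mathscr G)$ the quotient topology from the Fr\'echet space $Z^k(\mathcal U_a,\mathscr G)$ of \v Cech cocycles. This topology does not depend on $c$, $\omega$ or $H$.

\begin{theorem}\label{Dolbeault}
The complex $(\mathscr L^*,\dbar)$ is a fine resolution of $\mathscr G$ on $X_c$. For $a\leq c$, the resulting isomorphism $H^k(X_a,\mathscr G)\cong H^k(\mathscr L^*(X_a))$ is a homeomorphism.
\end{theorem}

\begin{proof}
The sheaves are fine because $\omega\geq\gamma$. The $L^2$-norm of an $(n,0)$-form does not depend on $\omega$, and $h_0$ is locally bounded below. So the $\dbar$-closed sections of $\mathscr L^0$ extend across $A$, and they are the sections of $\mathscr G$ by \eqref{h0}.

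On a small coordinate ball $U$, replace $h_F$ by a flat metric times $e^{-C|z|^2}$. This gives equivalent norms, and for large $C$ the curvature is at least $\varepsilon\omega$ by \eqref{h0}. The manifold $U\setminus A$ has a complete K\"ahler metric. Exactness in positive degrees therefore follows from the $L^2$-estimate for $(n,k)$-forms with respect to a possibly incomplete K\"ahler metric \cite[Chapter VIII, Theorem 6.1]{Dem}.

The inclusions $\mathscr G(U)\to\mathscr L^0(U)$ are continuous by the closed graph theorem. So a partition of unity gives a continuous map $P$ from $Z^k(\mathcal U_a,\mathscr G)$ to the closed forms in $\mathscr L^k(X_a)$, which induces the isomorphism. The map $(z,v)\mapsto Pz+\dbar v$ is a continuous surjection between Fr\'echet spaces, hence open. This proves the last assertion.
\end{proof}

\section{Proofs of the vanishing theorems}

In this section, we pass from the sublevel sets to $X$. Theorems \ref{main} and \ref{main2} are special cases of the following statement.

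\begin{theorem}\label{general}
Let $X$ be a weakly pseudoconvex manifold with a K\"ahler current. If $q>0$ and \eqref{hyp} holds, then $H^q(X,\mathscr G)=0$.
\end{theorem}

\begin{proof}
Fix $c$ and use the notation of \S5. Let $f\in\mathscr L^q(X_c)$ be closed. The right-hand side in Theorem \ref{estimate}, with $a=c$, is finite if $\lambda$ is a convex function of $\psi$ which increases fast enough. Hence $H^q(X_c,\mathscr G)=0$.

Next we show that $H^{q-1}(X_c,\mathscr G)\to H^{q-1}(X_a,\mathscr G)$ has dense image for $a<c$. Let $s\in\mathscr L^{q-1}(X_a)$ be closed and let $a_1<a_2<a$. Take $\chi\in C_c^\infty(X_a)$ equal to $1$ on $X_{a_2}$, and a smooth convex increasing function $\vartheta$ which vanishes exactly on $(-\infty,a_1]$. Apply Theorem \ref{estimate} on $X_c$ to $f=\dbar\chi\wedge s$ and $\lambda=j\vartheta(\psi)$. The squared norms on $X_{a_1}$ of the solutions $u_j$ are $O(e^{-j\vartheta(a_2)})$. So the closed forms $\chi s-u_j$ on $X_c$ converge to $s$ on $X_{a_1}$. Since $a_1$ is arbitrary, Theorem \ref{Dolbeault} gives the density.

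Both conclusions concern only $\mathscr G$, and they hold for every $c$. We finish with the usual Mittag-Leffler argument (cf. \cite{AG62}). Cochains on $\mathcal U_j$ extend by zero to $\mathcal U_{j+1}$, so coboundaries extend. It follows that $Z^{q-1}(\mathcal U_{j+1},\mathscr G)$ has dense image in $Z^{q-1}(\mathcal U_j,\mathscr G)$.

Let $z\in Z^q(\mathcal U,\mathscr G)$, and choose a cochain $b_j$ on $\mathcal U_j$ with coboundary $z$. Then $b_{j+1}-b_j$ is a cocycle on $\mathcal U_j$. By subtracting a cocycle from $b_{j+1}$, we can make this difference as small as we wish. Doing so successively, we arrange that $(b_j)$ converges on every $\mathcal U_k$. Its limit has coboundary $z$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
In Theorem \ref{main}, a partition of unity gives a Hermitian metric $\theta$ with $i\Theta_{L,h}\geq\theta$. Thus $i\Theta_{L,h}$ is a K\"ahler current and \eqref{hyp} holds. In Theorem \ref{main2}, $\det F$ is positive, so $X$ is K\"ahler and \eqref{hyp} holds with $\theta=0$.
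\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $S$ be a current of bidimension $(p,p)$ as in the definition of $\ell(X)$, with $p\geq1$. We show that $p\leq k$.

$(a)$ A closed current of bidimension $(n,n)$ is a constant. It cannot have compact support unless it is zero.

$(b)$ By the Remmert reduction, there is a holomorphic map $f:X\to\mathbb C^N$ whose fibers near $\operatorname{supp}S$ have dimension at most $k$. Condition \eqref{null} for $|f|^2$ gives $S\wedge df_j=S\wedge d\overline f_j=0$. So $\chi(f)S$ is closed for every test function $\chi\geq0$. Shrink the support of $\chi$ to a point of $f(\operatorname{supp}S)$ and normalize the mass. A weak limit is a non-zero closed positive current of bidimension $(p,p)$ supported in $\operatorname{supp}S$ and in one fiber. The support theorem \cite[Chapter III, \S2]{Dem} gives $p\leq k$.

$(c)$ For a K\"ahler form $\omega$, the form $\omega^{k+1}$ is $\dbar$-exact, and so are all higher powers. But $\langle S,\omega^p\rangle>0$.
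\end{proof}

\section{Optimality of the numerical condition}

In this section, we prove Theorem \ref{sharp}. We use two elementary facts. Pull-backs preserve $m$-semi-positivity, and so does the tensor product with a Nakano semi-positive bundle. Both hold because a tensor has rank at most $m$ exactly when it lies in $V\otimes F$ for a subspace $V\subset T_X$ of dimension at most $m$.

\begin{lemma}\label{wedge}
On $P=\mathbb P^N$, the bundle $\Lambda^mT_P\otimes\mathcal O(-1)$ is $m$-semi-positive for $1\leq m\leq N$.
\end{lemma}

\begin{proof}
Use the Fubini-Study metric $\omega_{FS}=i\Theta_{\mathcal O(1)}$ and an orthonormal basis $(e_j)$ of $T_P$ at a point. The curvature form of $T_P$ is $|\xi|^2+\sum\xi_{jk}\overline\xi_{kj}$. Hence, on $\xi=\sum e_j\otimes\xi_j$ with $\xi_j\in\Lambda^mT_P$, the curvature form of $\Lambda^mT_P$ is
\[
 m|\xi|^2+\sum_{j,k}\langle e_j\wedge(e_k^*\lrcorner\,\xi_j),\xi_k\rangle=(m+1)|\xi|^2-\Bigl|\sum_je_j\wedge\xi_j\Bigr|^2.
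\]
If $\xi$ has rank at most $m$, we can choose the basis so that at most $m$ of the $\xi_j$ are non-zero. Then $|\sum e_j\wedge\xi_j|^2\leq m|\xi|^2$. Twisting by $\mathcal O(-1)$ subtracts $|\xi|^2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Sufficiency is Theorem \ref{main}. Assume that $p=m+q\leq\ell(X)$. We construct $F$ and a positive line bundle $L$ with $H^q(X,K_X\otimes F\otimes L)\neq0$.

By Takayama's theorem \cite[Theorem 1.2]{Tak98}, a weakly pseudoconvex manifold with a positive line bundle embeds holomorphically in a projective space. Let $H$ be the pull-back of $\mathcal O(1)$ to $X$. Then $\Omega_X^j\otimes H^{j+1}$ is generated by finitely many sections for $1\leq j\leq n$, because this holds on projective space. In particular, $K_X\otimes H^{n+1}$ is semi-positive, and $L=K_X\otimes H^{n+2}$ has finitely many sections which define an immersion. So $L$ is positive.

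The bundle $W=\Omega_X^p\otimes H^{p+1}$ is Griffiths semi-positive. Hence $W\otimes\det W$ is Nakano semi-positive by the Demailly-Skoda theorem \cite{DS80}. Put $G=K_X^{-1}\otimes\Omega_X^p$. There are integers $a$ and $b$, independent of $k$, such that
\[
 G\otimes L^k=W\otimes\det W\otimes(K_X\otimes H^{n+1})^{k-a}\otimes H^{k-b}.
\]
Fix $k\geq\max\{a,b,0\}$, so that this bundle is Nakano semi-positive. Choose an immersion $\Psi:X\to P=\mathbb P^N$ with $\Psi^*\mathcal O(1)=L^{k+1}$. By Lemma \ref{wedge},
\[
 F=G\otimes L^k\otimes\Psi^*\bigl(\Lambda^mT_P\otimes\mathcal O(-1)\bigr)
\]
is $m$-semi-positive, and $K_X\otimes F\otimes L=\Omega_X^p\otimes\Psi^*\Lambda^mT_P$.

Let $\omega=\Psi^*\omega_{FS}$, and regard $\Lambda^md\Psi$ as a holomorphic $m$-form with values in $\Psi^*\Lambda^mT_P$. Then $f=\Lambda^md\Psi\wedge\omega^q$ defines a class in $H^q(X,K_X\otimes F\otimes L)$. Regard $\omega_{FS}^m$ as a $\dbar$-closed $(0,m)$-form with values in $\Omega_P^m$, and let $g$ be its pull-back, with values in $\Psi^*\Omega_P^m$. The contraction of $f\wedge g$ is $\pm\omega^p$.

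If $f$ were $\dbar$-exact, then $\omega^p$ and hence $\omega^{\ell(X)}$ would be $\dbar$-exact. This is impossible, since $\langle S,\omega^{\ell(X)}\rangle>0$ for a compactly supported closed positive current $S$ of bidimension $(\ell(X),\ell(X))$.
\end{proof}

\end{document}
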